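\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\parrow}{\:\to_{\mathbb P}\:}
\newcommand{\darrow}{\:\to_{\rm d}\:}
\newcommand{\asarrow}{\:\to_{\rm as}\:}

\begin{document}

\title{Poisson sampling of a L\'evy-driven queue:\\ a short proof of asymptotic normality by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ravner, Boxma and Mandjes introduced a two-step estimator for the exponent of the spectrally-positive L\'evy input to a queue, based on workload observations at Poisson times. This paper gives a short proof of their central limit theorem, in its multivariate form and with explicit covariances. The estimating functions of both steps, suitably normalized, are convex in the auxiliary parameter. A comparison of three chords therefore replaces all Taylor expansions and remainder bounds. For subordinator input, with maximum likelihood in the intermediate step, we obtain the results under the original hypotheses. For a general intermediate estimator, the original statement omits a condition of the martingale central limit theorem on which it rests. We restore this condition and show by example that the statement is false without it.
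\end{abstract}

\section{Introduction}\label{sec:intro}

The traffic offered to a queue often has to be inferred from occasional measurements of its workload. Ravner, Boxma and Mandjes \cite{RBM} studied this problem for a queue whose net input is a spectrally-positive L\'evy process with unknown exponent $\varphi$, observed at the epochs of a Poisson process with rate $\xi$. They first estimate the constant $\psi(\xi)=\varphi^{-1}(\xi)$, and then insert the result in a moment equation for $\varphi(\alpha)$. Their main theorem says that a martingale central limit theorem (CLT) for the intermediate step yields a CLT for the estimator of $\varphi(\alpha)$. They apply it to subordinator input, for which they construct a maximum-likelihood estimator (MLE) of $\psi(\xi)$. The present paper proves both the theorem and its application by one elementary argument.

\vspace{2mm}
\noindent{\it Approach.}
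Up to a convergent factor, the estimation error is exactly an average of bounded martingale differences plus an increment of a random convex function. The law of large numbers at three fixed points controls such an increment, because the slope of a short chord lies between the slopes of two fixed chords. The same argument handles the MLE. Although the log-likelihood need not be concave, its derivative multiplied by the parameter is non-increasing and convex.

\vspace{2mm}
\noindent{\it Main contributions.}
Statements and numbers quoted from \cite{RBM} refer to its arXiv version.
\begin{itemize}
\item Consistency and univariate and multivariate asymptotic normality \cite[Thms.~1, 3, 7]{RBM} are read off from one formula. The proof covers every initial workload and every $\alpha>0$, including $\alpha=\psi(\xi)$, where the expansion in \cite{RBM} is singular.
\item The results for subordinator input \cite[Thms.~8, 12, 15]{RBM} are proved under their original hypotheses, without a second derivative of the log-likelihood.
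\item The general theorem needs two corrections. The quadratic variations must converge in probability, whereas \cite{RBM} only asks that their means converge. Also, the limiting variance can vanish, though for at most one $\alpha$. Proposition~\ref{prop:sharp} shows that neither correction can be avoided. Neither affects the MLE.
\end{itemize}

\noindent{\it Background and related literature.}
To our knowledge, \cite{RBM} contains the only earlier proof for this estimator. The closest simplification is due to Nieman, Mandjes and Ravner \cite{NMR}. For subordinator input they change the estimator, using the observed fraction of idle epochs in place of the intermediate step. The error is then a martingale divided by an empirical transform, and they obtain a pointwise CLT for a stationary workload. Our identity \eqref{eq:identity} follows their way of writing the error. Their argument does not treat the intermediate step, and their estimator is unavailable when the input has a Brownian component. Related work concerns hypothesis tests \cite{MR} and estimation of the job-size distribution \cite{JK,R}.

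Our tools are classical. Lemma~\ref{lem:lln} uses the construction of Loynes \cite{L}. Lemma~\ref{lem:chord} is a version of the fact that convergent convex functions have convergent slopes \cite[Thm.~25.7]{Ro}; see Hjort and Pollard \cite{HP} for the use of convexity to avoid remainder bounds in statistics. The sign argument in Theorem~\ref{thm:mlecons} is the usual one for monotone estimating equations \cite[Lemma~5.10]{vdV}. What we add is the observation that both steps of \cite{RBM} have this convex structure.

\vspace{2mm}
\noindent{\it Paper organization.}
Section~\ref{sec:model} sets up the model and two lemmas. Section~\ref{sec:phi} proves the main theorem, and Section~\ref{sec:mle} treats the MLE. Section~\ref{sec:disc} compares the argument with the original one. The appendices contain the counterexamples and the proofs that the variances are positive; the proofs of convergence do not use them.

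\section{Model and preliminaries}\label{sec:model}

Let the net input $X$ be a L\'evy process without negative jumps, and assume throughout that $\E X(1)<0$. The exponent $\varphi(\alpha):=\log\E e^{-\alpha X(1)}$ is convex on $[0,\infty)$ and smooth on $(0,\infty)$, with $\varphi'(0)=-\E X(1)>0$. It therefore has an inverse $\psi$. The workload is
\begin{equation}\label{eq:V}
V(t)=X(t)+\max\Big\{V(0),\,-\inf_{0\le s\le t}X(s)\Big\}.
\end{equation}
We observe $V_i:=V(T_i)$, where $T_0=0$ and $T_1<T_2<\cdots$ are the epochs of a Poisson process with rate $\xi>0$. The sampling process, $X$ and $V(0)\ge0$ are independent, and the law of $V(0)$ is arbitrary. Martingales refer to the filtration $\mathcal F_i:=\sigma(V_0,\ldots,V_i)$. Put
\[
\theta:=\psi(\xi),\qquad p(t,v):=\frac{\xi}{t}\,e^{-tv},\qquad g_\alpha(v):=\xi e^{-\alpha v}-\alpha\,p(\theta,v).
\]

We quote three standard results, which are also the starting point of \cite{RBM}. The first is the generalized Pollaczek--Khintchine formula \cite[Thm.~3.2]{DM}: the stationary workload $V$ satisfies
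\begin{equation}\label{eq:GPK}
L(\alpha):=\E e^{-\alpha V}=\frac{\alpha\varphi'(0)}{\varphi(\alpha)},\qquad \alpha>0.
\end{equation}
The second is the transform of the workload after an exponential time \cite{KBM}, \cite[Thm.~4.1]{DM}:
\begin{equation}\label{eq:transient}
(\xi-\varphi(\alpha))\,\E\big[e^{-\alpha V_i}\,|\,\mathcal F_{i-1}\big]=g_\alpha(V_{i-1}),\qquad \alpha>0.
\end{equation}
At $\alpha=\theta$ both sides are zero. The third is the martingale CLT \cite[Thm.~3.2]{HH}: if martingale differences $U_i$ satisfy
\begin{equation}\label{eq:mclt}
\sum_{i=1}^n\E U_i^2=O(n),\qquad \max_{i\le n}\frac{|U_i|}{\sqrt n}\parrow0,\qquad \frac1n\sum_{i=1}^nU_i^2\parrow\sigma^2
\end{equation}
for a constant $\sigma^2\ge0$, then $n^{-1/2}\sum_{i=1}^nU_i\darrow\mathrm N(0,\sigma^2)$.

\vspace{2mm}
\noindent{\it Notation.}
The arrows $\asarrow$, $\parrow$ and $\darrow$ stand for convergence almost surely, in probability and in distribution as $n\to\infty$. An equation containing $\op$ terms need only hold with probability tending to one. We write $\P^*$ and $\E^*$ when $V(0)$ has the law of $V$.

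\begin{lemma}\label{lem:lln}
If $\E^*|f(V_0,V_1)|<\infty$, then $\frac1n\sum_{i=1}^nf(V_{i-1},V_i)\asarrow\E^*f(V_0,V_1)$ for any initial workload.
\end{lemma}

\begin{proof}
The sampling epochs cut the increments of $X$ into i.i.d.\ path segments. Extend these to an i.i.d.\ sequence indexed by $\mathbb Z$, which extends $X$ to $\mathbb R$. The stationary workload process is $V^*(t):=\sup_{s\le t}(X(t)-X(s))$. Its value at $T_i$ is a fixed function of the segments $i,i-1,\ldots$, so these values form a stationary ergodic sequence, to which Birkhoff's theorem applies. For $t\ge0$, the process $V^*$ is given by \eqref{eq:V} with initial value $V^*(0)$. As $X(t)\to-\infty$, it follows that almost surely $V(t)=V^*(t)$ for all large $t$.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $G_n$ be random convex functions on an open interval containing $\theta$. Suppose that $G_n(t)\parrow G(t)$ for each $t$, where $G$ is non-random and differentiable at $\theta$. If $t_n\parrow\theta$, then
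\[
G_n(t_n)-G_n(\theta)=\big(G'(\theta)+\op(1)\big)(t_n-\theta).
\]
\end{lemma}

\begin{proof}
The slope $\Delta_n(t):=(G_n(t)-G_n(\theta))/(t-\theta)$ is non-decreasing in $t\ne\theta$. Given $\varepsilon>0$, choose $\delta>0$ such that the limits of $\Delta_n(\theta-\delta)$ and $\Delta_n(\theta+\delta)$ are within $\varepsilon$ of $G'(\theta)$. With probability tending to one, $|t_n-\theta|<\delta$. Then either $t_n=\theta$, or $\Delta_n(t_n)$ lies between these two slopes.
\end{proof}

\section{Semiparametric estimation of $\varphi$}\label{sec:phi}

Let $\psi_n>0$ be any estimator of $\theta$, and define
\[
L_n(\alpha):=\frac1n\sum_{i=1}^ne^{-\alpha V_i},\qquad p_n(t):=\frac1n\sum_{i=1}^np(t,V_{i-1}).
\]
In this notation the estimator of \cite{RBM} is
\begin{equation}\label{eq:est}
\hat\varphi_n(\alpha;\psi_n):=\frac{\alpha\,p_n(\psi_n)+\frac{\xi}{n}\big(e^{-\alpha V_n}-e^{-\alpha V_0}\big)}{L_n(\alpha)}.
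\end{equation}
By \eqref{eq:transient}, the variables
\[
D_i(\alpha):=(\xi-\varphi(\alpha))\,e^{-\alpha V_i}-g_\alpha(V_{i-1})
\]
are bounded martingale differences. By telescoping, the average of the first $n$ of them equals $\frac{\xi}{n}(e^{-\alpha V_n}-e^{-\alpha V_0})-\varphi(\alpha)L_n(\alpha)+\alpha p_n(\theta)$. Hence
\begin{equation}\label{eq:identity}
L_n(\alpha)\big(\hat\varphi_n(\alpha;\psi_n)-\varphi(\alpha)\big)=\frac1n\sum_{i=1}^nD_i(\alpha)+\alpha\big(p_n(\psi_n)-p_n(\theta)\big).
\end{equation}

\subsection{Consistency}

The first result is an error formula, from which consistency is immediate. Let $b:=\varphi'(0)\varphi'(\theta)/\xi>0$.

\begin{theorem}\label{thm:cons}
If $\psi_n\parrow\theta$, then for every $\alpha>0$,
\begin{equation}\label{eq:key}
\hat\varphi_n(\alpha;\psi_n)-\varphi(\alpha)=\frac{\frac1n\sum_{i=1}^nD_i(\alpha)-\alpha\big(b+\op(1)\big)(\psi_n-\theta)}{L(\alpha)+\op(1)}.
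\end{equation}
In particular, $\hat\varphi_n(\alpha;\psi_n)\parrow\varphi(\alpha)$.
\end{theorem}

\begin{proof}
Non-negative, non-increasing convex functions are closed under sums and products, so $p_n$ is convex on $(0,\infty)$. Lemma~\ref{lem:lln} and \eqref{eq:GPK} give $L_n(\alpha)\asarrow L(\alpha)$ and $p_n(t)\asarrow\xi\varphi'(0)/\varphi(t)$. The latter limit has derivative $-b$ at $\theta$. Applying Lemma~\ref{lem:chord} in \eqref{eq:identity} yields \eqref{eq:key}. Finally, $\frac1n\sum_{i=1}^nD_i(\alpha)\asarrow0$ by Lemma~\ref{lem:lln}.
\end{proof}

\subsection{Asymptotic normality of $\hat\varphi_n$}

Let $K(\alpha,\beta):=\E^*[D_1(\alpha)D_1(\beta)]$. Each factor is a random variable minus its conditional mean given $V_0$. Therefore
\begin{equation}\label{eq:K}
\begin{split}
K(\alpha,\beta)&=(\xi-\varphi(\alpha))(\xi-\varphi(\beta))\,L(\alpha+\beta)-\E[g_\alpha(V)g_\beta(V)],\\
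\E[g_\alpha(V)g_\beta(V)]&=\xi^2\Big(L(\alpha+\beta)-\frac{\beta}{\theta}L(\alpha+\theta)-\frac{\alpha}{\theta}L(\beta+\theta)+\frac{\alpha\beta}{\theta^2}L(2\theta)\Big).
\end{split}
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Suppose that there are martingale differences $m_i$ such that
\begin{equation}\label{eq:rep}
\psi_n-\theta=\frac1n\sum_{i=1}^nm_i+\op(n^{-1/2}),\qquad \sum_{i=1}^n\E m_i^2=O(n).
\end{equation}
\begin{enumerate}
\item[{\rm(a)}] For every $\alpha>0$,
\begin{equation}\label{eq:linear}
\sqrt n\big(\hat\varphi_n(\alpha;\psi_n)-\varphi(\alpha)\big)=\frac{1}{\sqrt n}\sum_{i=1}^n\frac{D_i(\alpha)-\alpha b\,m_i}{L(\alpha)}+\op(1).
\end{equation}
\item[{\rm(b)}] Let $\alpha_1,\ldots,\alpha_d>0$. Suppose also that, for constants $\sigma_\xi^2$ and $c(\alpha_k)$, $k=1,\ldots,d$,
\[
{\rm(i)}\ \max_{i\le n}\frac{|m_i|}{\sqrt n}\parrow0,\quad
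{\rm(ii)}\ \frac1n\sum_{i=1}^nm_i^2\parrow\sigma_\xi^2,\quad
{\rm(iii)}\ \frac1n\sum_{i=1}^nD_i(\alpha_k)\,m_i\parrow c(\alpha_k).
\]
Then $\sqrt n(\psi_n-\theta)\darrow\mathrm N(0,\sigma_\xi^2)$ and
\[
\sqrt n\big(\hat\varphi_n(\alpha_k;\psi_n)-\varphi(\alpha_k)\big)_{k\le d}\darrow\mathrm N\big(0,(\Sigma(\alpha_k,\alpha_l))_{k,l\le d}\big),
\]
where
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha,\beta):=\frac{K(\alpha,\beta)-b\big(\beta c(\alpha)+\alpha c(\beta)\big)+\alpha\beta\,b^2\sigma_\xi^2}{L(\alpha)L(\beta)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The sums $n^{-1/2}\sum_{i=1}^nD_i(\alpha)$ and $n^{-1/2}\sum_{i=1}^nm_i$ are bounded in $L^2$. So (a) follows by multiplying \eqref{eq:key} by $\sqrt n$ and inserting \eqref{eq:rep}.

For (b), let $U_i$ be a fixed linear combination of $m_i,D_i(\alpha_1),\ldots,D_i(\alpha_d)$. As the $D_i(\alpha_k)$ are bounded, the first two conditions in \eqref{eq:mclt} follow from \eqref{eq:rep} and (i). For the third, expand $U_i^2$. By (ii), (iii) and Lemma~\ref{lem:lln}, the averages of $m_i^2$, $D_i(\alpha_k)m_i$ and $D_i(\alpha_k)D_i(\alpha_l)$ converge to $\sigma_\xi^2$, $c(\alpha_k)$ and $K(\alpha_k,\alpha_l)$. By the martingale CLT and the Cram\'er--Wold device, $n^{-1/2}\sum_{i=1}^n(m_i,D_i(\alpha_1),\ldots,D_i(\alpha_d))$ converges to a centered normal vector with these covariances. Now apply \eqref{eq:rep} and \eqref{eq:linear}.
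\end{proof}

\subsection{Relation with the original statement}\label{sec:relation}

With $M_n=\sum_{i=1}^nm_i$, the hypotheses of \cite[Thm.~3]{RBM} are the expansion in \eqref{eq:rep}, square integrability, the condition $\max_{i\le n}|m_i|/\sqrt{\mathrm{Var}(M_n)}\parrow0$, and the existence of finite limits of
\[
\frac{\mathrm{Var}(M_n)}{n}=\frac1n\sum_{i=1}^n\E m_i^2
\qquad\text{and}\qquad
\frac1n\sum_{i=1}^n\E[D_i(\alpha)M_n]=\frac1n\sum_{i=1}^n\E[D_i(\alpha)m_i].
\]
(The variable $Z_i$ in the proof given there is $D_i(\alpha)/(\xi-\varphi(\alpha))$.) These hypotheses imply \eqref{eq:rep} and (i). Thus part (a) holds under them as they stand: the estimator has a normal limit exactly when the martingale in \eqref{eq:linear} has one.

To obtain that limit, \cite[Lemma~2]{RBM} quotes the martingale CLT without the last condition in \eqref{eq:mclt}. Our (ii) and (iii) restore this condition. The original theorem also asserts, without proof, that the limiting variance is positive. The following proposition, proven in Appendix~\ref{sec:appA}, settles both points.

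\begin{proposition}\label{prop:sharp}
Suppose that $X$ is not a pure drift.
\begin{enumerate}
\item[{\rm(a)}] In Theorem~\ref{thm:main}(b), $\Sigma(\alpha,\alpha)=0$ for at most one value $\alpha\in\{\alpha_1,\ldots,\alpha_d\}$.
\item[{\rm(b)}] Let $V_0=1$ and $\alpha\ne\theta$. There is a sequence $\psi_n$ satisfying the hypotheses of \cite[Thm.~3]{RBM} for which $\sqrt n(\hat\varphi_n(\alpha;\psi_n)-\varphi(\alpha))\parrow0$, and another for which this error has no normal limit. Neither {\rm(ii)} nor {\rm(iii)} can be replaced by convergence of the means.
\end{enumerate}
\end{proposition}

\begin{remark}
For $\alpha\ne\theta$, put $r:=\xi-\varphi(\alpha)$. The constants of \cite{RBM} are $\sigma_\alpha^2=K(\alpha,\alpha)/r^2$, $\sigma_{\alpha,\psi}^2=c(\alpha)/r$, $\partial J_\varphi=-L(\alpha)/r$ and $\partial J_\psi=-\alpha b/r$. So \eqref{eq:Sigma} is the covariance given there, up to two misprints. The value of $\partial J_\psi$ in \cite[Lemma~4]{RBM} lacks a factor $1/\xi$, and the off-diagonal entries in \cite[Thm.~7]{RBM} have $\sigma^2_{\cdot,\xi}$ in place of $\sigma^2_{\cdot,\psi}$.
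\end{remark}

\section{Estimating $\psi(\xi)$ for subordinator input}\label{sec:mle}

In this section $X(t)=J(t)-t$, where $J$ is a subordinator without drift, so that $\varphi(\alpha)/\alpha\to1$ as $\alpha\to\infty$. Let $Y_i:=\mathbf 1(V_i=0)$. Dividing \eqref{eq:transient} by $-\alpha$ and letting $\alpha\to\infty$ gives
\begin{equation}\label{eq:idle}
\E[Y_i\,|\,\mathcal F_{i-1}]=p(\theta,V_{i-1}).
\end{equation}
As in \cite{RBM}, let $\Psi\subset[\xi,\infty)$ be compact with $\theta$ in its interior. The MLE $\hat\psi_n$ is a maximizer over $\Psi$ of
\[
\ell_n(t):=\frac1n\sum_{i=1}^n\Big[Y_i\log p(t,V_{i-1})+(1-Y_i)\log\big(1-p(t,V_{i-1})\big)\Big],
\]
where $0\log0=0$ and $\ell_n(\xi)=-\infty$ is allowed. Since $\partial_tp(t,v)=-(1/t+v)p(t,v)$, we have for $t>\xi$,
\begin{equation}\label{eq:score}
S_n(t):=t\,\ell_n'(t)=\frac1n\sum_{i=1}^nw(t,V_{i-1})\big(p(t,V_{i-1})-Y_i\big),\qquad w(t,v):=\frac{1+tv}{1-p(t,v)}.
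\end{equation}
The next lemma is the reason for including the factor $t$.

\begin{lemma}\label{lem:score}
The function $S_n$ is non-increasing and convex on $(\xi,\infty)$.
\end{lemma}

\begin{proof}
Write $v=V_{i-1}$. If $Y_i=1$, the $i$th summand is $-(1+tv)$. If $Y_i=0$, it is
\[
\big(p(t,v)+\xi v\,e^{-tv}\big)\sum_{k\ge0}p(t,v)^k,
\]
which is built by sums and products from non-negative, non-increasing convex functions of $t$.
\end{proof}

For $t$ in a compact subset of $(\xi,\infty)$, the function $w(t,v)$ grows at most linearly in $v$, while $p(t,v)$ and $\partial_tp(t,v)$ decay exponentially, all uniformly in $t$. Consequently every expectation over $V$ in this section has a bounded integrand. By \eqref{eq:idle}, the summands in \eqref{eq:score} are integrable, and Lemma~\ref{lem:lln} gives
\begin{equation}\label{eq:S}
S_n(t)\asarrow S(t):=\E\big[w(t,V)\big(p(t,V)-p(\theta,V)\big)\big],\qquad t>\xi.
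\end{equation}

\subsection{Consistency}

\begin{theorem}\label{thm:mlecons}
Almost surely, $\hat\psi_n\to\theta$ and $S_n(\hat\psi_n)=0$ for all large $n$.
\end{theorem}

\begin{proof}
Take $\delta>0$ such that $[\theta-\delta,\theta+\delta]$ lies in the interior of $\Psi$. As $p$ is strictly decreasing in $t$, the limit $S(t)$ has the sign of $\theta-t$. So, almost surely, $S_n(\theta-\delta)>0>S_n(\theta+\delta)$ for large $n$. By Lemma~\ref{lem:score}, $\ell_n$ is then strictly increasing up to $\theta-\delta$ and strictly decreasing from $\theta+\delta$ on. Every maximizer therefore lies in $[\theta-\delta,\theta+\delta]$ and is a zero of $S_n$. Let $\delta\downarrow0$ along a sequence.
\end{proof}

\subsection{Asymptotic normality}

Define
\begin{equation}\label{eq:Ic}
\begin{split}
I_\xi&:=\E\bigg[\frac{(1/\theta+V)^2\,p(\theta,V)}{1-p(\theta,V)}\bigg]\in(0,\infty),\\
c(\alpha)&:=\frac{1}{\theta I_\xi}\,\E\Big[w(\theta,V)\,p(\theta,V)\big(g_\alpha(V)-\xi+\varphi(\alpha)\big)\Big].
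\end{split}
\end{equation}

\begin{theorem}\label{thm:mle}
The MLE satisfies all hypotheses of Theorem~\ref{thm:main} for any $\alpha_1,\ldots,\alpha_d>0$, with $\sigma_\xi^2=1/I_\xi$ and $c$ as in \eqref{eq:Ic}. Hence $\sqrt n(\hat\psi_n-\theta)\darrow\mathrm N(0,1/I_\xi)$, and the errors $\sqrt n(\hat\varphi_n(\alpha_k;\hat\psi_n)-\varphi(\alpha_k))$ have a joint centered normal limit with covariances \eqref{eq:Sigma}.
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{eq:m}
m_i:=\frac{w(\theta,V_{i-1})\big(p(\theta,V_{i-1})-Y_i\big)}{\theta I_\xi}.
\end{equation}
By \eqref{eq:idle}, these are martingale differences whose conditional variance is $w^2p(1-p)/(\theta I_\xi)^2$, evaluated at $(\theta,V_{i-1})$. This is a bounded function of $V_{i-1}$ with stationary mean $1/I_\xi$. In particular, $\sum_{i=1}^n\E m_i^2=O(n)$.

We have $S(\theta)=0$. Dividing $S(t)$ by $t-\theta$ and using bounded convergence gives $S'(\theta)=\E[w(\theta,V)\,\partial_tp(\theta,V)]=-\theta I_\xi$. By Theorem~\ref{thm:mlecons} and Lemmas~\ref{lem:chord} and~\ref{lem:score},
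\[
\frac1n\sum_{i=1}^nm_i=\frac{S_n(\theta)-S_n(\hat\psi_n)}{\theta I_\xi}=\big(1+\op(1)\big)(\hat\psi_n-\theta).
\]
The left side has $L^2$ norm $O(n^{-1/2})$, so \eqref{eq:rep} follows.

As $m_i$ is a function of $(V_{i-1},V_i)$, Lemma~\ref{lem:lln} gives (ii) and (iii) with almost sure convergence. The former implies $m_n^2/n\asarrow0$, and hence (i). It remains to identify the limit $\E^*[D_1(\alpha)m_1]$ in (iii). The term of $m_1$ containing $p(\theta,V_0)$ contributes nothing, because $\E^*[D_1(\alpha)\,|\,V_0]=0$. On $\{Y_1=1\}$ we have $D_1(\alpha)=\xi-\varphi(\alpha)-g_\alpha(V_0)$, so by \eqref{eq:idle} the other term contributes $c(\alpha)$.
\end{proof}

For the MLE the exceptional value in Proposition~\ref{prop:sharp}(a) does not occur; see Appendix~\ref{sec:appB}.

\begin{proposition}\label{prop:pos}
In Theorem~\ref{thm:mle}, $\Sigma(\alpha,\alpha)>0$ for every $\alpha>0$.
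\end{proposition}

\section{Discussion and concluding remarks}\label{sec:disc}

The limit theory of both estimation steps has been reduced to the ergodic theorem, one comparison of chords, and a single application of the martingale CLT.

\vspace{2mm}
\noindent{\it Relation with previous work.}
The proof in \cite{RBM} expands the estimating equation in two variables. This requires prior consistency of $\hat\varphi_n$, limits of the empirical partial derivatives, and control of three second-order terms. Here \eqref{eq:identity} is exact in one variable, as in \cite{NMR}, and Lemma~\ref{lem:chord} handles the other. The two term-by-term covariance computations of \cite{RBM} become \eqref{eq:K}. For the MLE, \cite{RBM} uses a general consistency criterion for dependent data, a separate CLT for the score, and convergence of the second derivative over a random interval. Lemma~\ref{lem:score} lets us replace these by a sign argument and a second use of Lemma~\ref{lem:chord}.

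\vspace{2mm}
\noindent{\it Other intermediate estimators.}
The restored condition costs nothing when $m_i=h(V_{i-1},V_i)$ with $\E^*h(V_0,V_1)^2<\infty$. In that case (i)--(iii) follow from Lemma~\ref{lem:lln}, exactly as in the proof of Theorem~\ref{thm:mle}. The fixed-threshold estimator of \cite[Section~5]{RBM} is not consistent, so it falls outside the main theorem both there and here.

\appendix

\section{Proofs for Section \ref{sec:phi}}\label{sec:appA}

\begin{lemma}\label{lem:support}
Suppose that $X$ is not a pure drift, and let $h$ be a non-constant real-analytic function. Then there is no measurable $f$ such that $h(V_1)=f(V_0)$ holds $\P^*$-almost surely on $\{V_1>0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:GPK}, $\P(V>0)>0$. Started from $v>0$, the workload reaches zero without downward jumps, so it visits every level in $(0,v)$. By right-continuity it spends positive time in every open subinterval of $(0,v)$. As $T_1$ is independent of the path and has a positive density, $V_1$ falls in each such interval with positive probability. Thus, given $V_0=v$, the variable $h(V_1)$ is not almost surely constant on $\{V_1>0\}$.
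\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Suppose that the variance vanishes at two points $\alpha\ne\beta$. Eliminating $m_i$ from \eqref{eq:linear} gives $n^{-1/2}\sum_{i=1}^nU_i\parrow0$, where $U_i:=D_i(\alpha)/\alpha-D_i(\beta)/\beta$. By Lemma~\ref{lem:lln} and the martingale CLT, $\E^*U_1^2=0$. This contradicts Lemma~\ref{lem:support} with
\[
h(x)=\frac{\xi-\varphi(\alpha)}{\alpha}\,e^{-\alpha x}-\frac{\xi-\varphi(\beta)}{\beta}\,e^{-\beta x},
\]
in which at most one coefficient is zero.

(b) Write $D_i=D_i(\alpha)$ and $K=K(\alpha,\alpha)$. Since $\alpha\ne\theta$, Lemma~\ref{lem:support} gives $K>0$. Hence $W_n:=n^{-1/2}\sum_{i=1}^nD_i/L(\alpha)$ has a non-degenerate normal limit. Let $\eta$ be a bounded function of $V_1$ with $\E\eta^2>0$, and set
\[
m_1:=\frac{D_1}{\alpha b},\qquad m_i:=\frac{\eta D_i}{\alpha b}\quad(i\ge2),\qquad \psi_n:=\max\Big\{\frac\theta2,\ \theta+\frac1n\sum_{i=1}^nm_i\Big\}.
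\]
For the given model $\psi_n$ is a positive function of $(V_1,\ldots,V_n)$, which is all that \cite{RBM} requires of an estimator. The $m_i$ are bounded martingale differences, and by Lemma~\ref{lem:lln},
\[
\frac1n\sum_{i=1}^nm_i\asarrow0,\qquad \frac1n\sum_{i=1}^nm_i^2\asarrow\frac{\eta^2K}{(\alpha b)^2},\qquad \frac1n\sum_{i=1}^nD_im_i\asarrow\frac{\eta K}{\alpha b}.
\]
The first limit gives \eqref{eq:rep}. The means of the other two averages converge by bounded convergence, and $\mathrm{Var}(M_n)\to\infty$. So all hypotheses listed in Section~\ref{sec:relation} hold. By \eqref{eq:linear},
\[
A_n:=\sqrt n\big(\hat\varphi_n(\alpha;\psi_n)-\varphi(\alpha)\big)=(1-\eta)W_n+\op(1).
\]

If $\eta\equiv1$, then (i)--(iii) hold and $A_n\parrow0$.

Next let $\eta\in\{-1,1\}$ with $q:=\P(\eta=1)\in(0,1)$, which is possible because $V_1$ is not constant. For every $\varepsilon>0$,
\[
q\le\liminf_{n\to\infty}\P(|A_n|\le\varepsilon)\le\limsup_{n\to\infty}\P(|A_n|\le\varepsilon)\le q+\lim_{n\to\infty}\P(|W_n|\le\varepsilon).
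\]
Letting $\varepsilon\downarrow0$ shows that any limit law of $A_n$ has an atom of mass $q$ at zero, so it is not normal. Here (i) and (ii) hold, so (iii) cannot be replaced by convergence of the means.

Finally, let $\eta\in\{0,1\}$ be non-constant, and consider the error at the point $\theta$. There (iii) is trivial, as $D_i(\theta)=0$. By \eqref{eq:linear}, the scaled error is a non-zero multiple of $\eta W_n$, plus $\op(1)$. The same argument shows that it has no normal limit. So (ii) cannot be replaced by convergence of the means either.
\end{proof}

\section{Proofs for Section \ref{sec:mle}}\label{sec:appB}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
With $m_1$ as in \eqref{eq:m}, we have $L(\alpha)^2\,\Sigma(\alpha,\alpha)=\E^*(D_1(\alpha)-\alpha b\,m_1)^2$. For $\alpha=\theta$ this equals $\theta^2b^2/I_\xi>0$. For $\alpha\ne\theta$, note that on $\{V_1>0\}$ the variable $D_1(\alpha)-\alpha b\,m_1$ is $(\xi-\varphi(\alpha))e^{-\alpha V_1}$ minus a function of $V_0$. Since $\theta>\xi$, the process $X$ is not a pure drift. By Lemma~\ref{lem:support}, the variable is not almost surely zero.
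\end{proof}

\begin{thebibliography}{12}

\bibitem{DM}
K.~D\k{e}bicki and M.~Mandjes.
\newblock {\em Queues and L\'evy Fluctuation Theory}.
\newblock Springer, 2015.

\bibitem{HH}
P.~Hall and C.~C. Heyde.
\newblock {\em Martingale Limit Theory and its Application}.
\newblock Academic Press, 1980.

\bibitem{HP}
N.~L. Hjort and D.~Pollard.
\newblock Asymptotics for minimisers of convex processes.
\newblock Preprint, 1993. arXiv:1107.3806.

\bibitem{JK}
R.~Jacobovic and B.~Kobzantsev.
\newblock Nonparametric inference from possibly unstable M/G/1 workload observations.
\newblock arXiv:2607.08472, 2026.

\bibitem{KBM}
O.~Kella, O.~Boxma, and M.~Mandjes.
\newblock A L\'evy process reflected at a Poisson age process.
\newblock {\em Journal of Applied Probability}, 43(1):221--230, 2006.

\bibitem{L}
R.~M. Loynes.
\newblock The stability of a queue with non-independent inter-arrival and service times.
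\newblock {\em Proceedings of the Cambridge Philosophical Society}, 58(3):497--520, 1962.

\bibitem{MR}
M.~Mandjes and L.~Ravner.
\newblock Hypothesis testing for a L\'evy-driven storage system by Poisson sampling.
\newblock {\em Stochastic Processes and their Applications}, 133:41--73, 2021.

\bibitem{NMR}
D.~Nieman, M.~Mandjes, and L.~Ravner.
\newblock Input estimation from discrete workload observations in a L\'evy-driven storage system.
\newblock arXiv:2205.09980, 2022.

\bibitem{R}
L.~Ravner.
\newblock Nonparametric estimation of the job-size distribution for an M/G/1 queue with Poisson sampling.
\newblock arXiv:2307.10116, 2023.

\bibitem{RBM}
L.~Ravner, O.~Boxma, and M.~Mandjes.
\newblock Estimating the input of a L\'evy-driven queue by Poisson sampling of the workload process.
\newblock {\em Bernoulli}, 25(4B):3734--3761, 2019. arXiv:1808.04881.

\bibitem{Ro}
R.~T. Rockafellar.
\newblock {\em Convex Analysis}.
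\newblock Princeton University Press, 1970.

\bibitem{vdV}
A.~W. van~der Vaart.
\newblock {\em Asymptotic Statistics}.
\newblock Cambridge University Press, 1998.

\end{thebibliography}
\end{document}
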